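# Dice games for all recursive colourings of a random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wästlund showed that the independence number of a uniform random labelled tree is distributed as a stopping time of the coupon collector process. We extend his identity to every rule that colours a tree from the leaves up, with any number of colours and any prescribed out-degrees. This gives exact dice games for the domination and dissociation numbers, for spanning trees of complete bipartite graphs, and for hypertrees. We deduce central limit theorems for trees with prescribed degrees, without moment assumptions. We also prove that Wästlund's distribution is that of a sum of independent Bernoulli variables, which confirms his prediction that it is log-concave.

## 1. Introduction

### 1.1 Known results

Write $\alpha,\nu,\gamma$ for the independence, matching and domination numbers. Roll an $n$-sided die repeatedly, and let $D(t)$ be the number of distinct values in the first $t$ rolls. Wästlund [W, Theorem 1] proved that a uniform tree on $n$ labelled vertices satisfies
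$$\alpha\overset d=\min\{a:\ a+D(a)\ge n\}.\tag{1}$$
He also treated prescribed out-degrees, the path cover number and $b$-matchings. All these results come from two-colour threshold rules: a vertex gets colour $0$ if fewer than $b$ of its children do.

He predicted that the law (1) is log-concave, and expected extensions to other parameters and to hypertrees. His introduction also anticipates a version for complete bipartite graphs, without stating or proving one.

To my knowledge, [W] is still the strongest exact result of this kind. Contat [C] found exact identities for a different quantity, the size of the random greedy independent set.

Asymptotically, the mean of $\alpha$ is due to Meir and Moon [MM], and its central limit theorem to Pittel [P]. Limit theorems for simply generated trees are in [BKP, B]. Laws of large numbers for covering numbers of conditioned Bienaymé trees of finite variance, including $\gamma$, are in [ABDH]. Central limit theorems for $\gamma$ in binary search trees and recursive trees are in [FHMN].

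### 1.2 The main theorem

Let $n\ge2$ and $V=\{1,\dots,n\}$. Let $C$ be a set of $n-1$ distinguishable *cards*, each with an *owner* in $V$. Write $C_v$ for the set of cards owned by $v$, and $d_v=|C_v|$.

A *$C$-tree* is a rooted tree on $V$ together with a bijection, for each $v$, from the children of $v$ to $C_v$. We say that a child *holds* its card. A uniform $C$-tree gives a uniform rooted tree with out-degrees $(d_v)$.

A *rule* consists of a set $\Sigma$ of colours containing $0$, and arbitrary functions $f_v:\Sigma^{C_v}\to\Sigma$. A vertex $v$ is *complete* when all the cards it owns are coloured. Its *value* is then $f_v$ of those colours. The rule colours a $C$-tree from the leaves up: each vertex is coloured by its value, and passes this colour to the card it holds. Let $Z$ be the number of vertices of colour $0$.

**The game $G_a$.** Shuffle the cards, turn over the top $a$, and colour them $0$. The uncoloured cards form a face-down *stock*. Initially all vertices are *unfired*. An unfired vertex $v$ is

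* *ready* if it is complete and its value is nonzero;
* *forced to $j$* if there is a set $Q$ of nonzero colours, containing $j$, such that however the stock is coloured from $Q$, the value of $v$ is $j$ and the values of all unfired vertices lie in $Q\cup\{0\}$.

A ready vertex is forced to its value, with $Q=\Sigma\setminus\{0\}$.

A move consists of *firing* a vertex forced to some $j$: the top card of the stock is turned over and coloured $j$. If a vertex is fired when the stock is empty, the game ends in *overflow*. The player may stop only when no vertex is ready. A *strategy* makes these choices using the cards turned over so far.

**Theorem 1.** *For every set of cards, every rule, every $0\le a\le n-1$ and every strategy, a uniform $C$-tree satisfies*
$$\Pr(Z\le a)=\Pr(G_a\text{ overflows}).$$

A forced vertex may fire before it is complete, even onto its own card, so the game need not build a tree. This freedom lets us fire vertices in large batches, which is what produces simple dice games. Identity (1) is a case with two colours and one batch.

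### 1.3 Further new results

In Theorem 2 we use either of two models.

* The tree is uniform among rooted trees with out-degrees $(d_v)$, and $s_1,\dots,s_{n-1}$ are the owners of the shuffled cards.
* The tree is a uniform labelled tree, and $s_1,\dots,s_{n-1}$ are independent rolls of an $n$-sided die.

Let $D(t)=|\{s_1,\dots,s_t\}|$, with $D(t)=D(n-1)$ for $t\ge n$. The *dissociation number* $\operatorname{diss}$ is the largest size of a vertex set inducing maximum degree at most $1$.

**Theorem 2.** *In both models:*

(a) *$\gamma\overset d=D(\beta)$, where $\beta=\min\{a:\ a+D(a+D(a))\ge n\}$.*

(b) *For $n\ge3$, $\operatorname{diss}\overset d=\min\{t:\ t+D(t)-W(t)\ge n\}$. Here $W(t)$ counts the indices $1\le i\le t$ such that $i>t+D(t)-n$ and $s_i$ occurs exactly once in $s_1,\dots,s_t$.*

A *repeat* is a roll showing a value seen before.

**Theorem 3.** *Let $m,n\ge2$ and $0\le r<\min(m,n)$. Roll an $m$-sided die until its $(n-r)$th repeat, and independently an $n$-sided die until its $(m-r)$th repeat. Let $K$ and $K'$ be the numbers of distinct values seen. A uniform spanning tree of $K_{n,m}$ satisfies*
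$$\Pr(\nu\le r)=\Pr(K+K'\le r).$$

A *hypertree* is a hypergraph whose vertex–edge incidence graph is a tree. Here $\nu$ is the largest number of disjoint edges, and $\alpha$ is the largest size of a vertex set meeting every edge at most once.

**Theorem 4.** *Take a uniform hypertree on $n$ labelled vertices with edge sizes $r_1,\dots,r_m\ge2$, where $\sum(r_i-1)=n-1$. Shuffle a deck with $r_i-1$ cards of suit $i$, and let $Y(a)$ be the number of suits among the first $a$ cards. Let $D$ come from an independent $n$-sided die. Then*
$$\nu\overset d=\min\{a:\ D(m-Y(a))\le a\},\qquad \alpha\overset d=Y\big(\min\{a:\ a+D(Y(a))\ge n\}\big).$$

**Theorem 5.** *For a uniform labelled tree, the polynomial $\mathbb E\,x^{\nu}$ has only real zeros. Hence $\nu$ and $\alpha=n-\nu$ are each distributed as a sum of independent Bernoulli variables, and their laws are log-concave.*

**Theorem 6.** *Take uniform rooted trees with prescribed out-degrees, with $n\to\infty$. Suppose that for each $j$ the proportion of vertices of out-degree $j$ tends to $p_j$, and that $p_j>0$ for some $j\ge2$. Put $\delta_n(u)=1-\frac1n\sum_v(1-u)^{d_v}$, and define $x_n,y_n,z_n\in(0,1)$ by*
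$$z_n+\delta_n(z_n)=1,\qquad y_n=x_n+\delta_n(x_n),\qquad x_n+\delta_n(y_n)=1.$$
*Then $(\alpha-nz_n)/\sqrt n$ and $(\gamma-n\delta_n(x_n))/\sqrt n$ each converge in law to a centred normal variable. The variances are positive and are given by (10).*

## 2. The slither code for an arbitrary rule

The following bijection is Wästlund's [W, §4]. We check that it works for every rule.

Given an ordering $c_1,\dots,c_{n-1}$ of $C$, start with all cards uncoloured. At each of $n$ steps, *process* the least complete vertex not yet processed. Such a vertex exists, since before step $i$ there are $n-i+1$ unprocessed vertices and only $n-i$ uncoloured cards. Except at the last step, the vertex takes a card and colours it with its value. It takes the first unused card if its value is $0$, and the last unused card otherwise.

The owner of that card was incomplete, so it is processed later. We therefore obtain a correctly coloured $C$-tree, rooted at the last vertex.

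Conversely, given a $C$-tree, repeatedly remove the least childless non-root vertex. Put the card it holds in the first empty place if its colour is $0$, and in the last empty place otherwise. Step by step, these two procedures are inverse to each other. From now on we identify $C$-trees with orderings of $C$.

**Fact 7.** *If the root has nonzero colour, the cards of colour $0$ are $c_1,\dots,c_Z$. If the root has colour $0$, they are $c_1,\dots,c_{Z-1}$; in this case, if $Z<n$, the owner of $c_Z$ has colour $0$.*

For the last assertion, note that $c_Z$ is held by the last processed vertex of nonzero colour, and its owner is processed later.

There are $(n-1)!$ $C$-trees, hence $(n-1)!/\prod d_v!$ rooted trees with out-degrees $(d_v)$. This is also the number of words in which each $v$ occurs $d_v$ times. So the dice model of Theorem 2 is obtained from the card model by averaging over $(d_v)$, and it suffices to treat cards.

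## 3. Proof of Theorem 1

A *position* specifies which cards are coloured, their colours, and which vertices are unfired. The stock is in uniformly random order. In Lemmas 8 and 9 the numbers of cards and vertices are arbitrary.

By conditioning on any extra randomness, we may assume that strategies are deterministic. A strategy is *cautious* if it fires only ready vertices. The first lemma is an abelian property, in the spirit of Diaconis and Fulton [DF].

**Lemma 8.** *From a position $X$, all cautious strategies have the same overflow probability, denoted $w(X)$.*

*Proof.* Consider a cautious play that stops without overflow. Its *outcome* consists of the set $S$ of vertices it fires, the card $\phi(v)$ turned for each $v\in S$, and the colour given to that card.

Run any other cautious strategy, supplying the card $\phi(v)$ whenever it fires $v\in S$. By induction, it fires only vertices of $S$, with their original colours. Indeed, its current colouring is a restriction of the original final colouring. So a vertex that is ready now is complete, with the same nonzero value, in the original final position. As nothing is ready there, the vertex lies in $S$.

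The second strategy cannot stop before firing all of $S$, because the first missing vertex in the original firing order would be ready. After firing all of $S$, it stops.

Thus all cautious strategies have the same non-overflow outcomes. For a given strategy, each outcome arises from exactly one sequence of $|S|$ turned cards. Its probability is $(N-|S|)!/N!$, where $N$ is the size of the stock. Summing over outcomes proves the lemma. ∎

**Lemma 9.** *Every strategy from $X$ has overflow probability $w(X)$.*

*Proof.* We use induction on $N$. If the strategy stops at once, nothing is ready and $w(X)=0$. If it fires a vertex and $N=0$, that vertex is ready and $w(X)=1$.

Otherwise $N\ge1$ and it fires a vertex $v$, forced to $j$ by a set $Q$. Let $X^c$ be the resulting position when the top card is $c$. By induction, it suffices to prove
$$w(X)=\frac1N\sum_c w(X^c).\tag{2}$$

Form $X'$ from $X$ by declaring $v$ fired, without turning a card, and adding an unfired vertex $v^*$ that owns no cards and has value $j$. Firing $v^*$ first shows, by Lemma 8, that $w(X')$ is the right side of (2).

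Now play cautiously from $X$ and $X'$ with the same stock. In both games, first fire ready vertices other than $v$ and $v^*$, in the same order, for as long as possible. If overflow occurs in this phase, it occurs in both games.

Every colour used in this phase lies in $Q$. This follows inductively from the definition of forcing, since a partial colouring of the stock from $Q$ extends to a full one. If the phase ends without overflow, there are two cases.

*Case 1: $v$ is complete.* Its value is then $j$. The two games continue identically, with $v^*$ in place of $v$.

*Case 2: $v$ owns a card still in the stock.* The game from $X$ stops without overflow. In the game from $X'$, only $v^*$ is ready. Each firing removes one ready vertex and creates at most one, namely the owner of the turned card. So there is never more than one ready vertex. Turning a card of $v$ creates none, since $v$ counts as fired, and so ends the game. Overflow could only occur after such a card had been turned, and is therefore impossible.

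In all cases the two games overflow together. Hence $w(X)=w(X')$, proving (2). ∎

Let $X_a$ be the position in which $c_1,\dots,c_a$ have colour $0$, the other cards are uncoloured, and all vertices are unfired.

**Lemma 10.** *Fix $c_1,\dots,c_a$. There is a cautious strategy $\sigma$ from $X_a$ which, with stock $c_{n-1},\dots,c_{a+1}$ from top to bottom, overflows exactly when $Z\le a$. Consequently*
$$\Pr(Z\le a\mid c_1,\dots,c_a)=w(X_a).\tag{3}$$

*Proof.* Run the decoding of Section 2 until it selects either its $(a+1)$th vertex of value $0$ or its $(n-a)$th vertex of nonzero value. The latter happens exactly when $Z\le a$.

Before this moment, vertices of value $0$ use only $c_1,\dots,c_a$, and the other vertices take cards from the top of the stock. Let $\sigma$ fire these other vertices as they are processed. They are ready at those times, and $\sigma$ uses only cards already turned over.

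If the $(n-a)$th vertex of nonzero value is selected, $\sigma$ fires it. This is an overflow, since the stock had $n-a-1$ cards. In the other case, let $\sigma$ continue by always firing the least ready vertex. There are $a+1$ complete vertices of value $0$, which never fire. So at most $n-a-1$ vertices fire, and there is no overflow. ∎

Theorem 1 follows from (3) and Lemma 9. ∎

**Corollary 11.** *Take any rule with $\Sigma=\{0,1\}$. Let $U(a)$ be the number of vertices of value $0$ when $c_1,\dots,c_a$ are coloured $0$ and all other cards are coloured $1$. For every ordering and every $0\le a\le n-1$,*
$$Z\le a\iff U(a)\le a.$$

*Proof.* In $X_a$, the other $n-U(a)$ vertices are forced to $1$, with $Q=\{1\}$. Fire them all, after which nothing is ready. Overflow occurs exactly when $n-U(a)\ge n-a$. So the conditional probability in (3) is the indicator of $U(a)\le a$. ∎

Under the rule "colour $0$ exactly when no child has colour $0$", we have $Z=\alpha$ and $n-Z=\nu$ [W, Proposition 4]. Here $U(a)=n-D(a)$, and we recover (1).

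## 4. Domination: proof of Theorem 2(a)

We use the rule behind the algorithm of Cockayne, Goodman and Hedetniemi [CGH]. A vertex has colour

* $1$ if it has a child of colour $0$;
* $2$ if it has no child of colour $0$, but has one of colour $1$;
* $0$ otherwise.

Leaves have colour $0$ and their parents have colour $1$, so $Z\le n-1$.

**Step 1: $\gamma=D(Z)$ for every ordering.** Let $R$ consist of the vertices of colour $1$, together with the root if its colour is $0$. A non-root vertex of colour $0$ has its parent in $R$, and a vertex of colour $2$ has a child in $R$. So $R$ is dominating.

Choose one child of colour $0$ of each vertex of colour $1$. Also choose the root if its colour is $0$. The closed neighbourhood of a chosen vertex consists of itself, its children (all of colour $2$), and its parent if there is one (of colour $1$). These $|R|$ neighbourhoods are disjoint, and a dominating set meets each of them. Hence $\gamma=|R|$.

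The vertices of colour $1$ are exactly the owners of cards of colour $0$. By Fact 7, a root of colour $0$ contributes one further owner, that of $c_Z$. Thus $|R|=D(Z)$.

**Step 2: a strategy with two batches.** Play from $X_a$ with stock $c_{a+1},\dots,c_{n-1}$, from top to bottom.

The $D(a)$ owners of cards of colour $0$ are forced to $1$, with $Q=\{1,2\}$. Fire them in any order. Now no unfired vertex owns a card of colour $0$. So the unfired owners of cards of colour $1$ are forced to $2$, with $Q=\{2\}$. Fire them too. Any complete unfired vertex now has value $0$, so we may stop.

Put $h(a)=a+D(a+D(a))$. If the first batch overflows, then $h(a)\ge a+D(a)\ge n$. Otherwise the two batches together contain $D(a+D(a))$ vertices. In either case, overflow occurs exactly when $h(a)\ge n$. Since $h$ is increasing, (3) and Lemma 9 give
$$\Pr(Z\le a\mid c_1,\dots,c_a)=\Pr(\beta\le a\mid c_1,\dots,c_a).\tag{4}$$

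**Step 3: conditioning on one more card.** Fix $c_1,\dots,c_a$, and a further card $c$ whose owner $v$ also owns one of $c_1,\dots,c_a$. We claim that (4) remains true after conditioning on $c_{a+1}=c$. Let $X^c$ be obtained from $X_a$ by firing $v$ and colouring $c$ with $1$. We show that both sides equal $w(X^c)$.

For the right side, fire $v$ first in Step 2 and apply Lemma 9 to $X^c$.

For the left side, use the strategy $\sigma$ of Lemma 10. The card $c$ is now at the bottom of the stock. As long as $c$ is uncoloured, $v$ is incomplete, and the ready vertices are the same as in a game from $X^c$. So $\sigma$ makes the moves of a cautious strategy from $X^c$. If that game stops, so does $\sigma$. If that game overflows, the corresponding move of $\sigma$ colours $c$. This makes $v$ ready, with value $1$, and then $\sigma$ overflows. The claim follows.

**Step 4: conclusion.** Subtract from (4) the contributions of all the cards $c$ in Step 3. It follows that, given $c_1,\dots,c_a$, the events
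$$\{Z>a,\ D(a+1)>D(a)\}\quad\text{and}\quad\{\beta>a,\ D(a+1)>D(a)\}$$
have equal probability. For $k\ge1$, the event $\{D(Z)\ge k\}$ is the disjoint union, over $0\le a\le n-2$, of the events
$$\{Z>a,\ D(a)=k-1,\ D(a+1)=k\}.$$
The same holds with $\beta$ in place of $Z$. Hence $\gamma=D(Z)\overset d=D(\beta)$. ∎

Write $(n)_k=n!/(n-k)!$, and let $S(t,k)$ denote the Stirling numbers of the second kind.

**Corollary 12.** *For $2\le k\le n/2$, the number of trees on $n$ labelled vertices with $\gamma\ge k$ is*
$$\sum_{j=0}^{k-2}\ \sum_{t=k}^{n-k-j}(n)_{k+j}\,n^{n-k-t}\,S(t-1,k-1)\sum_{i=j}^{k-2}\binom{k-2}{i}k^{k-2-i}S(i,j).$$

*Proof.* Continuing to roll after time $n-1$ does not change $\beta$, since $a+D(a)\ge n$ implies $h(a)\ge n$ either way. Let $\tau$ be the time at which the $k$th distinct value appears. Then
$$D(\beta)\ge k\iff h(\tau-1)<n\iff \tau+D(\tau+k-2)\le n.$$
We have $\Pr(\tau=t)=(n)_kS(t-1,k-1)n^{-t}$. The next $k-2$ rolls show exactly $j$ new values with probability $(n-k)_j\,n^{2-k}$ times the innermost sum. Multiply by the total number $n^{n-2}$ of trees. ∎

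For $n=2k$ the formula gives $(n)_k\,k^{k-2}$. This counts the trees obtained by attaching a leaf to every vertex of a $k$-vertex tree.

## 5. Vertex deletion: proof of Theorem 2(b)

Let $\mathcal F$ be a nonempty class of trees closed under isomorphism and under taking subtrees. Theorem 1 applies to the least number of vertices whose deletion leaves only components in $\mathcal F$, as follows.

Let the nonzero colours be the rooted trees in $\mathcal F$. At a vertex $v$, join the nonzero colours of its children under a new root, obtaining a subtree $T_v$ rooted at $v$. Give $v$ the colour $T_v$ if $T_v\in\mathcal F$, and $0$ otherwise.

Deleting the vertices of colour $0$ leaves only components in $\mathcal F$. Conversely, the subtrees $T_v$ with $v$ of colour $0$ are disjoint and not in $\mathcal F$, so each must lose a vertex. The least number of deletions is therefore $Z$.

For $\mathcal F=\{K_1,K_2\}$ we have $Z=n-\operatorname{diss}$. Let $0\le t\le n-1$ and play $G_{n-1-t}$. List the owners of its $t$ stock cards from the bottom up as $s_1,\dots,s_t$.

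The ready vertices are the $n-D(t)$ vertices absent from this list, and they have value $K_1$. Fire them. Unless this overflows, it colours the cards with indices $i>t+D(t)-n$. The ready vertices are now the complete ones with exactly one card of colour $K_1$. There are $W(t)$ of them, with value $K_2$. Firing them creates no ready vertex, since a card of colour $K_2$ gives its owner value $0$. By Theorem 1,
$$\Pr(\operatorname{diss}>t)=\Pr\big(n-D(t)+W(t)>t\big).\tag{5}$$

An index $i\le t$ counted by $W(t+1)$ is also counted by $W(t)$. The index $t+1$ is counted only if $s_{t+1}$ is new. So $D-W$ is nondecreasing, and (5) is equivalent to Theorem 2(b). ∎

## 6. Bipartite trees and hypertrees

Let $|V|=n$ and $|B|=m$. Consider spanning trees of the complete bipartite graph on $V\cup B$, rooted in $V$. For $b\in B$, let $g(b)$ be its parent and $e_b=\deg b-1$ its number of children. Then $\sum e_b=n-1$.

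Given $g$ and $(e_b)$, make $e_b$ cards of *suit* $b$, all owned by $g(b)$. A $C$-tree determines a bipartite tree, in which the holder of a card is a child of its suit. This correspondence is $\prod e_b!$-to-one. So there are $(n-1)!/\prod e_b!$ such bipartite trees, whatever the map $g$ is.

It follows that for a uniform tree, with or without conditioning on $(e_b)$, the map $g:B\to V$ is uniform and independent of the sequence of suits of $c_1,\dots,c_{n-1}$. Without conditioning, these suits are independent rolls of an $m$-sided die.

Let $B_a$ be the set of suits among the first $a$ cards, and $Y(a)=|B_a|$.

**Proof of Theorem 3.** Extend the suit sequence by further independent rolls. On the whole bipartite tree, give a vertex colour $0$ if no child has colour $0$, and colour $1$ otherwise. Then $\nu$ is the number of vertices of colour $1$.

A vertex $b\in B$ has colour $1$ exactly when its suit contains a card of colour $0$. A vertex $v\in V$ has colour $0$ exactly when every suit in $g^{-1}(v)$ contains such a card. This is a two-colour rule on $V$, with
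$$U(a)=n-|g(B\setminus B_a)|.$$
By Corollary 11, $Z\le a$ if and only if $U(a)\le a$. For $a\ge n$ both inequalities hold trivially.

The vertices of colour $1$ in $B$ form the set $B_Z$. If the root has colour $1$, this is immediate from Fact 7. If the root has colour $0$, they form $B_{Z-1}$, and we must check that $B_Z=B_{Z-1}$. When $Z<n$, the owner of $c_Z$ has colour $0$, so the suit of $c_Z$ lies in $B_{Z-1}$. When $Z=n$, all of $V$ has colour $0$, so $B_{Z-1}=B$.

Thus $n-\nu=Z-Y(Z)$, the number of repeats among the first $Z$ suits. The $(n-r)$th repeat occurs at time $t=K+n-r$, and $Y(t-1)=K$. Therefore
$$\nu\le r\iff Z\ge t\iff U(t-1)\ge t\iff |g(B\setminus B_{t-1})|\le r-K.$$

Given the suits, the values of $g$ on $B\setminus B_{t-1}$ are distributed as the first $m-K$ rolls of an independent $n$-sided die. These show at most $r-K$ distinct values exactly when they contain at least $m-r$ repeats. This means $K'+m-r\le m-K$, that is, $K+K'\le r$. ∎

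**Proof of Theorem 4.** Apply the construction to the incidence tree, with $B$ the set of edges and $e_b=r_b-1$.

*Matchings.* Give $v$ colour $0$ if some suit in $g^{-1}(v)$ has no card of colour $0$, and colour $1$ otherwise. The vertices of colour $0$ meet every edge, so $\nu\le Z$.

For each vertex of colour $0$, choose a child edge whose children all have colour $1$. These edges are disjoint, because each vertex has at most one parent edge. Hence $\nu=Z$.

Here $U(a)=|g(B\setminus B_a)|$. Read the values of $g$ in the reverse of the order in which the suits first appear. They are independent rolls, independent of $Y$, and $U(a)=D(m-Y(a))$. Now apply Corollary 11.

*Independent sets.* Give $v$ colour $0$ if it owns no card of colour $0$, and colour $1$ otherwise. Then $Z<n$. For each edge with a child of colour $0$, select that edge and one such child. If the root has colour $0$, also select the root and one edge containing it.

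The selected vertices meet each edge at most once, and the selected edges cover all vertices. The two selections have equal size, so that size is $\alpha$.

If the root has colour $0$, then so does the owner of $c_Z$, by Fact 7, and hence the suit of $c_Z$ is new. So $\alpha=Y(Z)$ whatever the colour of the root.

Finally $U(a)=n-|g(B_a)|=n-D(Y(a))$, where we now read $g$ in the order in which the suits first appear. Corollary 11 completes the proof. ∎

## 7. Real zeros: proof of Theorem 5

For $n\le3$, $\nu$ is constant, so let $n\ge4$. By [W, Corollary 3], the number of labelled trees with $\nu=k$ is
$$t_k=n^{k-2}(n)_k\big[S(n-k,k)+(n-k)S(n-k-1,k)\big].$$
Put $F_m(x)=\sum_{k=0}^m S(m-k,k)x^k$. The recurrence $S(t,k)=S(t-1,k-1)+kS(t-1,k)$ gives
$$F_2=F_3=x,\qquad F_{m+1}=x(F_{m-1}+F_m'),\tag{6}$$
and
$$t_k=n^{k-2}(n)_k\,q_k,\qquad\text{where}\quad P(x)=\sum_kq_kx^k=xF_{n-2}+nF_{n-1}.$$

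We use a standard interlacing argument, phrased in terms of sectors. For $\operatorname{Im}x>0$, let
$$\Gamma_x=\{z\ne0:\ -\arg x\le\arg z\le0\}.$$
This set is closed under addition and under $z\mapsto1/(xz)$. It contains $1/(x+r)$ for every $r\ge0$.

We claim that for $m\ge3$ the polynomial $F_m$ has only real zeros, and that $F_{m-1}(x)/F_m(x)\in\Gamma_x$ whenever $\operatorname{Im}x>0$. This is clear for $m=3$.

Suppose it holds for $m$. As $F_m$ is nonconstant with nonnegative coefficients, $F_m'/F_m$ is a nonempty sum of terms $1/(x+r)$ with $r\ge0$. By (6), $F_{m+1}/(xF_m)\in\Gamma_x$. Hence $F_{m+1}(x)\ne0$ and $F_m/F_{m+1}\in\Gamma_x$. This proves the claim.

It follows that
$$\frac{P}{xF_{n-1}}=\frac{F_{n-2}}{F_{n-1}}+\frac nx\in\Gamma_x,$$
so $P$ has only real zeros.

For real $r$, the operator $\frac d{dx}+r$ preserves real-rootedness of a nonconstant real polynomial $p$, because $p'/p$ is nonreal off the real axis. Since $\deg P\le n/2$, we may apply this to each factor of $P$. So
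$$P\Big(\frac d{dx}\Big)x^n=\sum_kq_k(n)_k\,x^{n-k}$$
has only real zeros. Substituting $x=1/(ny)$ shows the same for $\sum t_ky^k$.

A real-rooted probability generating polynomial factors into terms $1-p+py$ with $0\le p\le1$. This gives the Bernoulli representation of $\nu$, and hence of $n-\nu$. Log-concavity follows from Newton's inequalities. ∎

## 8. Prescribed degrees: proof of Theorem 6

**The centring.** The mean out-degree is below $1$, so $\sum p_j=1$. Put $\delta(u)=1-\sum p_j(1-u)^j$. Then $\delta_n\to\delta$, together with the first two derivatives, uniformly on compact subsets of $(0,1]$. The functions $\delta_n$ and $\delta$ are continuous and strictly increasing on $[0,1]$, and vanish at $0$.

Hence $z_n$ exists and is unique. On $[0,z_n]$, the function $u+\delta_n(u+\delta_n(u))$ increases from $0$ to $z_n+\delta_n(1)>1$. So $x_n$ and $y_n$ exist and are unique. The same argument for $\delta$ gives solutions $x,y,z\in(0,1)$ with $x<y$. By monotonicity they are the limits of $x_n,y_n,z_n$.

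**Gaussian fluctuations.** Shuffle the cards by giving them independent uniform times in $[0,1]$. Let $M(u)$ count the cards with time at most $u$, and let $H(u)=D(M(u))$ count their owners. Then $\mathbb EH(u)=n\delta_n(u)$. Put
$$\xi_n(u)=H(u)-\mathbb EH(u)-\delta_n'(u)\big(M(u)-\mathbb EM(u)\big).$$

This is a sum of independent centred terms, one for each vertex. For $0<u\le v<1$, summing over vertices gives
$$\begin{aligned}
\operatorname{Cov}(H(u),H(v))&=n\big(\delta_n(u+v-uv)-\delta_n(v)\big),\\
\operatorname{Cov}(H(u),M(v))&=n\,\delta_n'(u)\,u(1-v),\\
\operatorname{Cov}(M(u),H(v))&=n\,\delta_n'(v)\,u(1-v),\\
\operatorname{Cov}(M(u),M(v))&=(n-1)\,u(1-v).
\end{aligned}$$
So $n^{-1}\operatorname{Cov}(\xi_n(u),\xi_n(v))$ converges, locally uniformly, to
$$\kappa(u,v)=\delta(u+v-uv)-\delta(v)-u(1-v)\delta'(u)\delta'(v).$$

At the times $x_n,y_n,z_n$, the contribution to $H$ of vertices of out-degree above $n^{1/4}$ has variance $o(1)$. Discard this centred contribution, and split the contribution of those vertices to $M$ into individual cards. What remains is a sum of independent terms of size $O(n^{1/4})$. By the Lindeberg theorem, $n^{-1/2}(\xi_n(x_n),\xi_n(y_n),\xi_n(z_n))$ is asymptotically centred normal with covariance $\kappa$.

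**Linearisation.** Let $u_n\to u\in(0,1)$. We claim that for any random integer $nu_n+s$ with $s=O_p(\sqrt n)$,
$$D(nu_n+s)=n\delta_n(u_n)+\delta'(u)s+\xi_n(u_n)+o_p(\sqrt n).\tag{7}$$

For fixed $q$, consider the increments of $M$ and $H$ from $u_n$ to $u_n+q/\sqrt n$. Up to sign, each is a sum of independent indicators. Their means are $q\sqrt n+O(1)$ and $\delta_n'(u_n)q\sqrt n+O(1)$, and their variances are $O(\sqrt n)$. So they equal their means up to $o_p(\sqrt n)$. By monotonicity, this holds uniformly for bounded $q$.

Since $M(u_n)=nu_n+O_p(\sqrt n)$, we can write $nu_n+s=M(u_n+q/\sqrt n)$ with $q=O_p(1)$. Eliminating $q$ gives (7).

**The two stopping times.** For $a=nz_n+s$, (7) gives
$$a+D(a)=n+(1+\delta'(z))s+\xi_n(z_n)+o_p(\sqrt n).$$
The left side increases with $a$. By the card version of (1), $\alpha-nz_n$ is therefore distributed as
$$-\frac{\xi_n(z_n)}{1+\delta'(z)}+o_p(\sqrt n).\tag{8}$$

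Put $\lambda=\delta'(x)$ and $\mu=\delta'(y)$. For $a=nx_n+s$, two applications of (7) give
$$a+D(a+D(a))=n+(1+\mu+\lambda\mu)s+\mu\,\xi_n(x_n)+\xi_n(y_n)+o_p(\sqrt n).$$
By monotonicity this locates $\beta$ to within $o_p(\sqrt n)$. One more application of (7) gives
$$D(\beta)-n\delta_n(x_n)=\frac{(1+\mu)\xi_n(x_n)-\lambda\,\xi_n(y_n)}{1+\mu+\lambda\mu}+o_p(\sqrt n).\tag{9}$$
With Theorem 2(a), this proves both limits, with variances
$$\sigma_\alpha^2=\frac{\kappa(z,z)}{(1+\delta'(z))^2},\qquad
\sigma_\gamma^2=\frac{(1+\mu)^2\kappa(x,x)-2\lambda(1+\mu)\kappa(x,y)+\lambda^2\kappa(y,y)}{(1+\mu+\lambda\mu)^2}.\tag{10}$$

**Positivity.** Choose $j\ge2$ with $p_j>0$. Consider the limiting contribution of a vertex of out-degree $j$ to the numerator in (9). Suppose all its cards arrive by time $y$, and exactly $i$ of them by time $x$. The contribution is then a constant plus $(1+\mu)(\mathbf 1_{i>0}-\lambda i)$. This is not constant on $i=0,1,2$, so it has positive variance.

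Such vertices have positive density, and different vertices contribute independently. Hence $\sigma_\gamma^2>0$. The same argument applied to (8), with $\mathbf 1_{i>0}-\delta'(z)i$, gives $\sigma_\alpha^2>0$. ∎

For full binary trees, (10) gives $\sigma_\alpha^2=17/2-6\sqrt2$, the value found in [W, §6.1].
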